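# Exact classification of the radial motion of charged particles near a rotating super-extremely charged object

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study test particles of arbitrary charge and orbital inclination in the Kerr–Newman field with mass M, charge Q > M and arbitrary spin. For orbits that can reach the equatorial plane, the effective potential is shown to have four types, and the angular momenta at which it can develop a barrier are found in closed form. For all orbits we give necessary and sufficient conditions for two bound regions to coexist, and for a bound state to have energy above the rest value. Rotation opens a second interval of particle charges in which both effects occur. For some of these charges the bound states have arbitrarily high energy, however large Q/M is.*

**Introduction.** A naked singularity admits particle motions that have no counterpart outside a black hole. For instance, bound geodesics outside a Kerr black hole have specific energy $\varepsilon<1$ [1]. Gladush and Kulikov [2] classified the effective potentials of neutral particles in the Reissner–Nordström field with $Q>M$, and gave an example of a bound state with $\varepsilon>1$.

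For neutral particles in that field, double wells are known to disappear at $Q^2=5M^2/4$ [3]. Chan and Lim [4] found a further transition at $Q\approx1.0887M$, where a marginally stable orbit has $\varepsilon=1$. Charged particles were treated in [5–7]. In particular, [7] classifies their circular orbits and solves the marginal stability condition for the angular momentum as a function of radius. For rotating naked singularities, neutral equatorial circular orbits are classified in [8; 9], and special families of charged orbits are studied in [10]. The classification of general charged orbits in [11] assumes that horizons exist.

Here we allow particle charge, source rotation and orbital inclination together, and determine exactly when each kind of motion occurs. The gravitational constant and the speed of light are set to one. The source has $Q>M>0$ and rotation parameter $a\ge0$. Put

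$$b=\sqrt{a^2+Q^2},\qquad k=\sqrt{b^2-M^2}>a,\qquad \Delta=(r-M)^2+k^2. \tag{1}$$

Let $e,\varepsilon,L$ be the charge, energy and axial angular momentum of the particle per unit mass, and let $\ell^2$, with $\ell\ge0$, be the separation constant. With $\Sigma=r^2+a^2\cos^2\theta$, Carter's equations [12] read

$$\Sigma^2\dot r^2=R=\Pi^2-\Delta(r^2+\ell^2),\qquad \Pi=\varepsilon r^2-\beta r+\gamma, \tag{2}$$

$$\Sigma^2\dot\theta^2=\ell^2-a^2\cos^2\theta-\frac{(a\varepsilon\sin^2\theta-L)^2}{\sin^2\theta}, \tag{3}$$

where $\beta=eQ$ and $\gamma=a(a\varepsilon-L)$. For $a=0$, $\ell$ is the total angular momentum.

We consider future-directed motion, $\Pi>0$, in $r>0$. The allowed radii then satisfy $\Pi\ge\sqrt{\Delta(r^2+\ell^2)}$. A *bound region* is a compact connected component of this set. We ask for which $M,Q,a,e$ the constants of motion can be chosen so that

- **(T)** there are two bound regions;
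- **(H)** there is a bound region with $\varepsilon>1$.

Each bound region accounts for at least two zeros of $R$, counted with multiplicity, and $R<0$ just outside it. The quartic term of $R$ is $(\varepsilon^2-1)r^4$. Hence there are never more than two bound regions, and (T) requires $|\varepsilon|<1$.

**Inclination parameter and effective potential.** Write $\gamma=\alpha\ell$. If $\ell=0$, then (3) forces $\gamma=0$, and we take $\alpha=0$. By (3), all values $|\alpha|\le a$, $\ell>0$ and $\varepsilon$ are admissible at $\theta=\pi/2$. Orbits with $|\alpha|>a$ cannot reach the equatorial plane and are called vortical.

In terms of $u=1/r$, the allowed set is $W(u)\le\varepsilon$, where

$$W=\beta u+U,\qquad U=Y-\alpha\ell u^2,\qquad Y=\sqrt{FG},$$
$$F=1-2Mu+b^2u^2,\qquad G=1+\ell^2u^2. \tag{4}$$

For $a=e=0$ this is the potential of [2].

**Lemma 1.** *Vortical orbits give neither (T) nor (H).*

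*Proof.* Let $p=a\cos\theta$ at a point of the orbit. Equation (3) gives $p^2\le\min(a^2,\ell^2)$ and $(\gamma-\varepsilon p^2)^2\le(a^2-p^2)(\ell^2-p^2)$. Thus, for every $\nu>0$,

$$2|\gamma-\varepsilon p^2|\le a^2/\nu+\nu\ell^2-(\nu+1/\nu)p^2. \tag{5}$$

Taking $\nu=a/\ell$ shows that $|\gamma|>a\ell$ requires $2|\varepsilon|>a/\ell+\ell/a\ge2$. This excludes (T).

Now let $\varepsilon>1$. The roots of $\nu+1/\nu=2\varepsilon$ satisfy $\nu_-<a/\ell<\nu_+$. Put $D=\sqrt\Delta$, $\rho=\sqrt{r^2+\ell^2}$ and $f=\Pi-D\rho$. For either root, with $Z=\nu\rho-D$,

$$2\nu f=Z^2+2(M-\nu\beta)r-N,\qquad N=b^2+\nu^2\ell^2-2\nu\gamma\ge Q^2, \tag{6}$$

where the inequality follows from (5).

A bound region contains a maximum of $f$, at which $f\ge0$, $f'=0$ and $f''\le0$. There

$$2\varepsilon\le(D\rho)''=\frac D\rho+\frac\rho D-D\rho\Big(\frac{D'}D-\frac{\rho'}\rho\Big)^2,$$

so $D/\rho\le\nu_-$ or $D/\rho\ge\nu_+$. Choose $\nu$ accordingly. In the first case $Z\ge0$ and $\nu\ell<a$. In the second, $Z\le0$ and $\nu\ell>a$. In both cases $Z(\nu\ell^2/\rho-a^2/D)\le0$. Therefore

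$$Z^2-2rZZ'=-Z^2+2Z\frac{Mr-Q^2}{D}+2Z\Big(\frac{\nu\ell^2}{\rho}-\frac{a^2}{D}\Big)\le\frac{(Mr-Q^2)^2}{\Delta}<Q^2.$$

The last step uses $Q^2\Delta-(Mr-Q^2)^2=(Q^2-M^2)r^2+a^2Q^2$. By (6), $f-rf'<0$, a contradiction. ∎

For $\ell=0$ the potential is strictly convex and also gives neither effect. From now on $\ell>0$ and $|\alpha|\le a$. Then $W(0)=1$, and $W\to\infty$ as $u\to\infty$.

**Orbits of constant radius and types of the potential.** Primes now denote derivatives in $u$. An orbit of constant radius has $\beta=B(u)$ and $\varepsilon=E(u)$, where

$$B=-U',\qquad E=U-uU',\qquad B'=-U'',\qquad E'=-uU''. \tag{7}$$

It is radially unstable when $U''<0$, a condition that does not involve the particle charge.

Define

$$\chi=\arccos\frac Mb,\qquad \psi=\arcsin\frac\alpha b,\qquad q=\sqrt{b^2-\alpha^2},\qquad \vartheta_\pm=\chi\mp\psi.$$

Since $|\alpha|<k$, we have $0<\vartheta_\pm<2\chi<\pi$. Put

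$$C_\pm=\cos\vartheta_\pm=\frac{Mq\pm\alpha k}{b^2},\qquad S_\pm=\sin\vartheta_\pm=\frac{kq\mp\alpha M}{b^2}, \tag{8}$$

$$\ell_+=\frac{(\sqrt k+\sqrt{qS_+})^2}{C_+^2},\qquad \ell_-=\frac{\alpha^2}{(\sqrt k+\sqrt{qS_-})^2}. \tag{9}$$

By convention, $\ell_+=\infty$ if $C_+\le0$, and $\ell_-=0$ if $\alpha\le0$. Note that $\ell_-<k<\ell_+$. We call $\ell>\ell_+$ the *upper branch* and $0<\ell<\ell_-$ the *lower branch*. Upper and lower signs always refer to these branches.

**Theorem 1.** *For $\ell_-\le\ell\le\ell_+$ the potential is strictly convex. On either branch, $U''$ has exactly two positive zeros $u_1<u_2$, both simple, and is negative between them. On either branch, for*

$$\beta=\beta_{\rm eq}=\pm(q-\ell S_\pm), \tag{10}$$

*the potential has two minima of equal height $\pm C_\pm<1$.*

*Proof.* Let $\delta=\arg(r-M+ik)-\arg(r+i\ell)$, so that

$$Ye^{i\delta}=(1-be^{-i\chi}u)(1-i\ell u),\qquad \delta'=k/F-\ell/G.$$

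Using $(\sqrt F)''=k^2F^{-3/2}$ and $(\sqrt G)''=\ell^2G^{-3/2}$, we find

$$U''=Y\delta'^2+2\ell\,[\,b\sin(\chi+\delta)-\alpha\,], \tag{11}$$

$$U'''=\tfrac32Y^{-5}(k^2G^2-\ell^2F^2)(FG'-F'G). \tag{12}$$

The function $U''$ is positive at both ends: $U''(0)=(k-\ell)^2+2\ell(k-\alpha)$ and $U''(\infty)=2\ell(b-\alpha)$. Where $FG'=F'G$, we have

$$Y''=b^2\sqrt{G/F}+\ell^2\sqrt{F/G}\ge2b\ell,$$

so $U''>0$ there too. Hence a critical point of $U''$ with $U''\le0$ must satisfy $\delta'=0$ and $b\sin(\chi+\delta)\le\alpha$. Since $-\pi/2<\delta<\pi-\chi$, the latter condition means

$$\delta\le-\vartheta_+\qquad\text{or}\qquad\delta\ge\pi-\vartheta_-. \tag{13}$$

For $\ell\le k$ we have $\delta>0$, which excludes the first alternative. For $\ell\ge k$, $\delta$ is at most the angle subtended by a segment of length $M$ on a line at distance $k$. Thus $\delta\le2\arctan(M/2k)<\pi-2\chi$, which excludes the second.

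The numerator of $\delta'$ is $k-\ell+2M\ell u-\ell(b^2-k\ell)u^2$. For $\ell\le k$ it has one positive zero. For $\ell>k$, $\delta$ first decreases from $0$ and tends to $\pi/2-\chi>0$. It has at most two critical points, so only one has $\delta<0$.

In all cases, therefore, $U''$ has at most one critical point with $U''\le0$. The set $\{U''\le0\}$ is thus empty, a single point, or one interval with simple zeros at its ends and $U''<0$ inside.

By (11), the last case occurs exactly when (13) holds strictly somewhere; for sufficiency, evaluate (11) at the extremum of $\delta$. Now

$$Ye^{i(\delta+\vartheta_\pm)}=\big[C_\pm-(q-\ell S_\pm)u\pm\alpha\ell u^2\big]+i\big[S_\pm-(\ell C_\pm\mp\alpha)u+\ell qu^2\big]. \tag{14}$$

The phase $\delta+\vartheta_+$ lies in $(-\pi,\pi)$ for $\ell\ge k$, and $\delta+\vartheta_-$ lies in $(0,2\pi)$ for $\ell\le k$. So the condition is that the imaginary part of (14) be negative somewhere, that is,

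$$\ell C_\pm\mp\alpha>2\sqrt{\ell qS_\pm}. \tag{15}$$

Both inequalities fail at $\ell=k$, where neither alternative in (13) is possible. Solving them for $\sqrt\ell$ on the respective sides of $k$, with the identity $qS_\pm\pm\alpha C_\pm=k$, gives $\ell>\ell_+$ and $\ell<\ell_-$.

Finally, for the charge (10), the real part of (14) gives

$$W\mp C_\pm=Y\,[1\mp\cos(\delta+\vartheta_\pm)]\ge0.$$

Equality holds at the two positive zeros of the imaginary part. ∎

Put $\beta_j=B(u_j)$ and $\varepsilon_j=E(u_j)$. On either branch, $B$ falls from $M$ to $\beta_1$, rises to $\beta_2$, and then falls to $-\infty$. Likewise $E$ falls from $1$ to $\varepsilon_1$, rises to $\varepsilon_2$, and falls to $-\infty$. Since $W'=\beta-B$, we obtain Table 1.

*Table 1. Types of the effective potential*

| Conditions | Extrema, from infinity inwards | Type |
|---|---|---|
| $\ell$ on a branch, $\beta_1<\beta<\min(M,\beta_2)$ | minimum, maximum, minimum | double well |
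| $\ell$ on a branch, $M\le\beta<\beta_2$ | maximum, minimum | well behind a barrier |
| all other cases with $\beta<M$ | minimum | single well |
| all other cases with $\beta\ge M$ | none | scattering only |

The two minima in Theorem 1 enclose $[u_1,u_2]$ and merge as $\ell\to\ell_\pm$. We call this limit the *cusp*. There $\varepsilon_j\to\pm C_\pm$ and $\beta_j\to\pm(q-\ell_\pm S_\pm)$. On either branch, "beyond" will mean farther from the cusp.

**Parametrization of marginally stable orbits.** Introduce $v=\ell/\sqrt{r^2+\ell^2}$. For $a=0$ this is the local velocity used in [7]. Put

$$\Gamma=(1-v^2)^{-1/2},\qquad D=\sqrt\Delta,\qquad P=(Mr-b^2)/D,\qquad n=vD-\alpha.$$

Then

$$B=\Gamma(P+2\alpha v-Dv^2),\qquad E=\Gamma\Big(\frac{r-M}{D}-\frac{vn}{r}\Big),\qquad \partial_\ell U=u^2n. \tag{16}$$

We shall also meet the inequality

$$3\sqrt3\,aM^2>Q(8Q^2-9M^2), \tag{17}$$

which is the known condition for a pair of circular photon orbits (cf. [9]).

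**Lemma 2.** *Let $0\le\alpha\le a$, and regard $B$ as a function of $(u,\ell)$.*

*(i) At a critical point of $B$, we have $\ell>k$ and $E>1$. If such a point exists for $\alpha=a$, then (17) holds.*

*(ii) If $\partial_\ell B>0$, then $B>-b$.*

*(iii) If $n=0$, then $E<1$.*

*Proof.* In the coordinates $(r,v)$, with $x=r-M$,

$$\partial_rB=\Gamma D^{-3}(k^2r-xv^2\Delta),\qquad \partial_vB=\Gamma^3\,[\,2\alpha+v(P-2D+Dv^2)\,]. \tag{18}$$

(i) If the first derivative vanishes, then $x>0$ and $v^2\Delta=k^2r/x$. Hence

$$1-v^2=\frac{x^3-Mk^2}{x\Delta},\qquad P+Dv^2=\frac{MD}x.$$

The vanishing of the second gives $\alpha=vD(1-M/2x)$. Substitution yields

$$\ell^2=\frac{k^2r^3}{x^3-Mk^2}>k^2,\qquad E=\frac{x^3-Mk^2/2}{\sqrt{x^3(x^3-Mk^2)}}>1.$$

Let $\alpha=a$, $z=M/x$ and $\kappa=4Q^2/(3M^2)-1$. Then $a=k(1-z/2)\sqrt{1+z}$, so

$$M^2(3\kappa-1)=4(k^2-a^2)=k^2z^2(3-z).$$

The condition $v<1$ reads $k^2z^3<M^2$, and it follows that $\kappa<1/z$. If $\kappa<1/2$, the right side of (17) is negative and we are done. Otherwise $z<1/\kappa\le2$. Since $z^2(3-z)$ increases on $(0,2]$, we get $k^2>M^2\kappa^3$. This gives (17), because

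$$27M^4(k^2-M^2\kappa^3)=27M^4a^2-Q^2(8Q^2-9M^2)^2.$$

(ii) By (16) and (18), $\partial_vB>0$ implies $B>\sqrt{1-v^2}\,(P+Dv^2)$. Also $P>-b$, since $P=-b$ at $r=0$ and $dP/dr=k^2r/D^3$.

(iii) In this case $E=(r-M)/\sqrt{(r-M)^2+k^2-\alpha^2}$. ∎

For $\alpha=a$ we need two limits, both of which hold together with derivatives. As $\ell\to\infty$ at fixed $u>0$,

$$U/\ell\to U_\infty=u\sqrt F-au^2=u-(M+a)u^2+O(u^3). \tag{19}$$

A fixed small $u$ therefore becomes unstable, with $E\to\infty$ and $B\to-\infty$. As $\ell\to0$ at fixed $w=\ell u>0$,

$$\ell U\to bw\sqrt{1+w^2}-aw^2=bw-aw^2+O(w^3). \tag{20}$$

For $a>0$, a fixed small $w$ therefore becomes unstable, with $E\to\infty$ and $B\to-b+O(w)$.

**Lemma 3.** *Let $\alpha=a$, with $a>0$ for the lower sign. The equation*

$$M=m_\pm(s):=\frac{Q\sqrt{1+s^2}\,[\,3Qs\pm a(1-2s^2)\,]}{a\pm Qs(3+2s^2)} \tag{21}$$

*has exactly one root $s_\pm>0$ with positive denominator. On each branch, $\varepsilon_2=1$ at exactly one value $\ell_H^\pm$. We have $\varepsilon_2<1$ before this value and $\varepsilon_2>1$ beyond it. At $\ell=\ell_H^\pm$ and $u=u_2$, we have $n=\pm Qs_\pm$ and*

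$$\beta_2=\beta_H^\pm:=\pm Q\sqrt{1+s_\pm^2}\,(1-2s_\pm^2). \tag{22}$$

*Proof.* We have $\varepsilon_2<1$ near the cusp, and $\varepsilon_2\to\infty$ at the other end of the branch by (19) and (20). So $\varepsilon_2=1$ somewhere.

At such a point, with $\beta=\beta_2$ and $\varepsilon=1$, the polynomial $R$ has degree at most three and a triple zero $r_0$. Hence $R=-Q^2\ell^2(1-r/r_0)^3$. Put $w=\ell/r_0$ and $J=\ell-a$. Evaluating $R$ at $r=-i\ell$ and comparing linear coefficients gives

$$(\beta+iJ)^2=Q^2(1+iw)^3,\qquad M\ell-a\beta=\tfrac32Q^2w. \tag{23}$$

Write $1+iw=(c+is)^2$ with $s>0$ and $c=\sqrt{1+s^2}$. Then $w=2cs$ and $\beta+iJ=\pm Q(c+is)^3$, that is,

$$\beta=\pm Qc(1-2s^2),\qquad \ell=a\pm Qs(3+2s^2).$$

The sign agrees with the branch, because $\ell_+>a$ and, for $a>0$, $\ell_-<a$. The second equation in (23) now becomes (21).

Using $d(\beta+iJ)/dw=\pm\frac32iQ(c+is)$, we obtain

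$$\ell^2\,\frac{dm_\pm}{dw}=\mp\tfrac32\,Qs\,(Qs\pm a)^2. \tag{24}$$

So $m_\pm$ is strictly monotone where $\ell>0$, which proves uniqueness. Finally, $vD=\ell\Pi/(r_0^2+\ell^2)$ at $r_0$, whence

$$n=\frac{J-\beta w}{1+w^2}=\operatorname{Im}\frac{\beta+iJ}{1+iw}=\pm Qs.\qquad∎$$

Denote the cusp values of $\beta$ for $\alpha=a$, $q=Q$ by

$$\beta_T^\pm=\pm(Q-\ell_\pm S_\pm). \tag{25}$$

**Lemma 4.** *On the lower branch, $\beta_1>-b$ for every $\alpha\in(0,a]$. For $\alpha=a$, the function $\beta_2$ strictly decreases away from the cusp on the whole lower branch. It does so on the upper branch at least up to $\ell_H^+$, and on the whole upper branch if (17) fails. In particular, $\beta_H^\pm<\beta_T^\pm$ and $\beta_H^->-b$.*

*Proof.* Since $B'(u_j)=0$, we have $d\beta_j/d\ell=\partial_\ell B$, and this vanishes only at a critical point of $B$. It is nonzero at the cusp by Lemma 2(i), because $E<1$ there.

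Table 1 gives $\beta_1<\beta_{\rm eq}$, and $\beta_{\rm eq}$ decreases away from their common cusp value. Hence $\partial_\ell B$ is negative at the upper cusp and positive at the lower cusp.

By Lemma 2(i), the sign cannot change along either curve $u_j(\ell)$ while $\ell<k$ or $E\le1$. For $\alpha=a$ it cannot change at all if (17) fails. Lemma 2(ii) gives $\beta_1>-b$ on the lower branch. ∎

**Criteria for the kinds of radial motion.** We can now answer both questions. For $a=0$, the intervals with a superscript minus below are absent.

**Theorem 2.** *Let $Q>M>0$ and $a\ge0$, and let $\beta=eQ$. Allow all energies, angular momenta and inclinations.*

*(a) Two bound regions with the same constants of motion exist if and only if*

$$\beta<\beta_T^+\qquad\text{or}\qquad -b<\beta<\beta_T^-.$$

*(b) If (17) holds, bound states with $\varepsilon>1$ exist for every particle charge. If (17) fails, they exist if and only if*

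$$\beta<\beta_H^+\qquad\text{or}\qquad -b<\beta<\beta_H^-.$$

*Proof. Sufficiency in (a).* For the charge (10), an energy slightly above the common minimum gives two bound regions. On the upper branch with $\alpha=a$, (10) takes every value below $\beta_T^+$. On the connected set $0<\alpha\le a$, $0<\ell<\ell_-(\alpha)$, it takes values arbitrarily close to $\beta_T^-$ and, as $\alpha\to0$, to $-b$. It therefore takes all values between them.

*Sufficiency in (b).* We have $U_\infty=u^2(D-a)>0$ and

$$-U_\infty'=\frac uD\,[\,Mr-Q^2-(D-a)^2\,].$$

At $r=4Q^2/(3M)$, this is positive exactly when (17) holds. In that case, for any $\beta$ and large $\ell$, there are $u<\tilde u$ with $W(u)>W(\tilde u)>1$. An energy between these two values gives (H).

Whether or not (17) holds, take $\alpha=a$. Consider the points $(u,\ell)$ with $\ell$ beyond $\ell_H^\pm$, $u_1<u<u_2$ and $E>1$. They form a connected set on each branch. Each of them, with $\beta=B$, is a strict maximum of $W$ above $1$, so a slightly smaller energy gives (H). On this set $B$ approaches $\beta_H^\pm$. By (19) and (20), it also approaches $-\infty$ on the upper branch and $-b$ on the lower. All intermediate charges occur.

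*Reduction to $\alpha=a$.* For necessity, Lemma 1 lets us assume $|\alpha|\le a$. Both (T) and (H) require a local maximum of $W$. Thus $\ell$ lies on a branch and $\beta>\beta_1$. On the lower branch, Lemma 4 gives $\beta>-b$. Only the upper bounds remain to be proved.

Replacing $\alpha$ by $a$ subtracts $(a-\alpha)\ell u^2$ from $W$. This cannot increase $W$, $W'$ or $W''$, and cannot decrease $B$ or $E$. The old unstable interval lies inside the new one. The branch is unchanged, since it is determined by the sign of $\ell-k$.

*Necessity in (b).* Suppose that (17) fails and (H) occurs. Since $W(0)=1$, the potential has a maximum above $1$. At this point $U''<0$, $B=\beta$ and $E>1$. After the replacement, the same point has $U''<0$, $B\ge\beta$ and $E>1$. Hence $\beta<\beta_2$ and $\varepsilon_2>1$. By Lemma 3, $\ell$ lies beyond $\ell_H^\pm$, and Lemma 4 gives $\beta<\beta_H^\pm$.

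*Necessity in (a).* Suppose that (T) occurs. The inner minimum $u_m$ then has $W(u_m)<1$. After the replacement, $W(u_m)<1$ and $W'(u_m)\le0$. The new potential attains its minimum on $[u_m,\infty)$ at a point $\hat u$ with $W'=0$ and $W''\ge0$. Since $\hat u$ exceeds the new $u_1$, we have, for $\alpha=a$,

$$\hat u\ge u_2,\qquad B(\hat u)=\beta,\qquad E(\hat u)<1.$$

Both $B$ and $E$ decrease on $[u_2,\infty)$. If $\ell$ is not beyond $\ell_H^\pm$, then $\beta\le\beta_2<\beta_T^\pm$ by Lemma 4.

Beyond $\ell_H^\pm$, let $u_3(\ell)>u_2$ be the unique point with $E=1$, and put $\beta_3=B(u_3)$. Then $\hat u>u_3$, so $\beta<\beta_3$. The function $u_3$ is smooth and tends to $u_2$ as $\ell\to\ell_H^\pm$. Differentiating $\beta_3u_3+U(u_3)=1$ and using (16) gives

$$d\beta_3/d\ell=-u_3n.$$

By Lemma 2(iii), $n$ never vanishes on this curve. By Lemma 3, it is positive on the upper branch and negative on the lower. So $\beta_3$ decreases away from $\ell_H^\pm$, and

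$$\beta<\beta_3<\beta_H^\pm<\beta_T^\pm.\qquad∎$$

**Special cases.** *No rotation.* For $a=0$, a barrier occurs for some particle charge exactly when

$$\ell>\frac{4Q^2\sqrt{Q^2-M^2}}{M^2}.$$

The two wells have equal depth at $e=1-\ell\sqrt{Q^2-M^2}/Q^2$, and their common height is $M/Q$ for every such $\ell$. Theorem 2 becomes

$$\text{(T)}\iff e<5-\frac{4Q^2}{M^2}, \tag{26}$$

$$\text{(H)}\iff 8Q^2<9M^2\quad\text{or}\quad e<3c-2c^3,\qquad c=\frac{3Q+\sqrt{9Q^2-8M^2}}{4M}. \tag{27}$$

For $e=0$, the boundary of (26) has $M/\ell=2/5$, $Q/\ell=1/\sqrt5$ and $\varepsilon=2/\sqrt5$. This is the triple-root point of [2].

*Neutral particles.* For any spin, with all inclinations allowed,

$$\text{(H)}\iff 3\sqrt3\,Q^2<2M(a+2\sqrt2\,Q). \tag{28}$$

Indeed, by (22) and (24), $\beta_H^+>0$ is equivalent to $m_+(1/\sqrt2)<M$, which is (28). The condition $\beta_H^->0$ implies the stronger inequality with $a-2\sqrt2\,Q$. Condition (17) also implies (28), because the quadratic $16\xi^2-27\xi+12\sqrt6-18$ in $\xi=Q/M$ has negative discriminant. At $a=0$, (28) reads $Q^2<32M^2/27$, in agreement with the number $1.0887$ in [4].

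*The second interval of charges.* Both lower intervals in Theorem 2 are nonempty for every $a>0$. If $Q^2>3M^2/2$ and $a$ is small, then (17) fails, and $\beta_H^+<\beta_T^+<-b$ by (26) and continuity. The charges admitting (T) then form two disjoint intervals, and so do those admitting (H).

For any $a>0$ and $-b<\beta\le-Q$, equation (20) gives

$$\ell W\to w\big(\beta+b\sqrt{1+w^2}-aw\big)\qquad(\ell\to0).$$

This limit is positive for small $w$ and nonpositive at $w=a/Q$. So there are bound states with energy of order $1/\ell$, which is arbitrarily large. They lie at $r=O(\ell)$, in the region near the ring singularity where the metric has closed timelike curves.

**Conclusion.** For $Q>M$, a non-vortical effective potential has at most one interval of unstable radii, and this yields the four types in Table 1. Theorem 2 decides, for every spin and particle charge, whether two bound regions can coexist and whether a bound state can exceed the rest energy. The neutral, non-rotating thresholds are special cases. Arbitrarily slow rotation adds a family of bound states near $e=-1$ that has no Reissner–Nordström counterpart. Naked singularities with $Q\le M$, and motion in the extension to $r<0$, are not covered here.
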